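\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=1.2in,bottom=1.2in,left=0.9in,right=0.9in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\psmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{The hidden symmetries of quotient modular curves}
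\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the unramified self-correspondences of the projective curve $X_0(N)/W_N$, for any group $W_N$ of Atkin-Lehner involutions, when $4\nmid N$ and a sufficiently large prime divides $N$ exactly. The cocompact Fuchsian group which uniformizes such a curve is not arithmetic, and every unramified self-correspondence is a Hecke correspondence coming from an explicit normalizer. For large square-free level this classifies the quotient modular curves up to common unramified covers. For every large $N$ such that $\Gamma_0(N)$ has no elliptic elements, the answer for $X_0(N)$ is Conway's group $\Gamma_0(N/h|h)+$, without the condition $h|24$.
\end{abstract}

\section{Introduction}

A smooth projective curve $X$ over $\CC$ of genus at least $2$ may have symmetries which can be seen only on an unramified cover. Borrowing a term from \cite{NeRe}, we call a {\bf hidden symmetry} of $X$ an irreducible curve in $X\times X$ whose normalization is an unramified cover of both factors. The graphs of automorphisms are those of degree one. Write $X=\Lambda\backslash\HH$, where $\HH$ is the upper half plane and $\Lambda\leq\mathrm{PSL}_2(\R)$ is cocompact and torsion-free. The hidden symmetries correspond to the double cosets of $\Lambda$ in its commensurator $\mathrm{Comm}(\Lambda)$. We call $X$ {\bf arithmetic} if $\Lambda$ is an arithmetic group. If it is not, then $\mathrm{Comm}(\Lambda)$ is a lattice by a theorem of Margulis \cite{Ma}, and the orbifold $\mathrm{Comm}(\Lambda)\backslash\HH$ is the {\bf core} of $X$ (cf.\ \cite{Mo}). Two non-arithmetic curves have a common finite unramified cover exactly when their cores are isomorphic.

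Let $\Gamma\leq\mathrm{PSL}_2(\R)$ be commensurable with $\mathrm{PSL}_2(\Z)$, and let $X(\Gamma)$ be its projective modular curve. The map $\HH\to X(\Gamma)$ misses the cusps and ramifies at the elliptic points. So the group $\Lambda$ of $X(\Gamma)$ is not $\Gamma$, and in general one has no explicit description of it. Each $\gamma\in\mathrm{PGL}_2^+(\Q)$ gives a Hecke correspondence $T_\gamma$, the closure of the image of $z\mapsto(z,\gamma z)$. Let $\Gamma^\circ$ be the subgroup generated by the elliptic and parabolic elements of $\Gamma$, and write $\NN(G)$ for the normalizer of $G$ in $\mathrm{PSL}_2(\R)$. Then $T_\gamma$ is an automorphism when $\gamma\in\NN(\Gamma)$, and it is a hidden symmetry when $\gamma\in\NN(\Gamma^\circ)$. We call these symmetries {\bf modular}.

Denote by $B(N)=\Gamma_0^*(N)/\Gamma_0(N)$ the Atkin-Lehner group of level $N$, and put $X_0^*(N)=X_0(N)/B(N)$. A subgroup $W_N\leq B(N)$ gives the quotient modular curve $X_0(N)/W_N$, with group $\langle\Gamma_0(N),W_N\rangle$. For $h^2|N$ put
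$$\Gamma_0(N/h|h)+:=\psmat{1/h}{0}{0}{1}\Gamma_0^*(N/h^2)\psmat{h}{0}{0}{1}.$$
The normalizer of $\Gamma_0(N)$ is this group, for the largest $h|24$ with $h^2|N$ (cf.\ \cite{AtLe}, \cite{Con}). Bars and Dalal \cite{BaDa} computed the normalizer of $\langle\Gamma_0(N),W_N\rangle$ for $4,9\nmid N$, and they expect that it gives all the automorphisms when $N$ is large. Results of this kind were proved for $X_0(N)$ in \cite{Ogg}, \cite{KeMo}, for $X_0^*(N)$ of square-free or square level in \cite{BaHa}, \cite{BaGo}, \cite{DLM22}, and for the curves $X_H$ of prime level in \cite{DLM26}.

All these works concern symmetries of degree one. To our knowledge, neither the hidden symmetries of higher degree nor the arithmeticity had been settled for any of these families, even for $X_0(p)$. Exceptions do occur: $X_0(121)$ and $X_0(900)$ are arithmetic, so they have infinitely many non-modular hidden symmetries (Remark \ref{examples}). We prove the following results.

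\begin{thm}\label{A}[Theorems \ref{main} and \ref{explicit} in text]
There is an absolute constant $p_0$ with the following property. Suppose that $4\nmid N$ and that $p||N$ for some prime $p\geq p_0$. Let $W_N\leq B(N)$ and $\Gamma=\langle\Gamma_0(N),W_N\rangle$. Then $X_0(N)/W_N$ is not arithmetic, and its hidden symmetries are exactly the $T_\gamma$ with $\gamma\in\NN(\Gamma^\circ)$. Moreover, if $h^2$ is the largest square dividing $N$, then:
\begin{enumerate}
\item If $\Gamma$ has no elliptic elements, then $\NN(\Gamma^\circ)=\Gamma_0(N/h|h)+$.
\item If $\Gamma$ has an elliptic element and $9,25\nmid N$, then $\NN(\Gamma^\circ)=\Gamma_0^*(N)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}[Theorem \ref{torsionfree} in text]
For all but finitely many $N$ such that $\Gamma_0(N)$ has no elliptic elements, $X_0(N)$ is not arithmetic and its hidden symmetries are exactly the $T_\gamma$ with $\gamma\in\Gamma_0(N/h|h)+$, where $h^2$ is the largest square dividing $N$.
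\end{thm}

The first assertion of Theorem \ref{A} also holds for $X_1(N)$. In degree one it says that $\Aut(X_0(N)/W_N)=\NN(\Gamma)/\Gamma$. The condition on $p$ holds for every large square-free level, and it fails for only $O(\sqrt x)$ levels $N\leq x$. Apart from Theorem \ref{B} we prove nothing for these remaining levels or for $4|N$, and we have not computed $p_0$.

\begin{cor}\label{Cor}[Theorem \ref{classification} in text]
Let $N,N'$ be large and square-free. Then $X_0^*(N)$ has no hidden symmetry other than the identity. The curves $X_0(N)/W_N$ and $X_0(N')/W'_{N'}$ have a common finite unramified cover if and only if $N=N'$ and the two groups contain the same involutions with fixed points on $X_0(N)$.
\end{cor}

The usual way to study automorphisms is to compare them with a Hecke operator on the Jacobian. This works for correspondences whose degree is small compared with the genus. It says nothing when the curve covers an orbifold of small area, such as a triangle orbifold, because the Jacobian need not see such a map. The main work, done in \S\ref{sec2}, is to exclude this. We show that such a covering would put almost all the supersingular points modulo $p$ into a bounded number of fibres of an almost unramified map, and that this is incompatible with Igusa's differential equation. In \S\ref{sec3} we deduce Theorem \ref{A}. The last section contains the proofs of Theorem \ref{B} and Corollary \ref{Cor}.

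\section{Supersingular annuli for quotient modular groups}\label{sec2}

The aim of this section is to show that any orbifold covered by one of our curves has large area.

\subsection{Orbifolds and the reduction at $p$}

An orbifold is a pair $(C,m)$, where $C$ is a smooth projective complex curve and $m:C\to\N$ equals $1$ outside a finite set of {\it cone points}. Put
$$\chi(C,m):=2g(C)-2+\sum_y\Big(1-\frac1{m(y)}\Big).$$
If this number is positive, then it is at least $1/42$, and $(C,m)$ is the quotient of $\HH$ by a cocompact lattice of covolume $2\pi\chi(C,m)$. A {\it covering} $\pi:(C_1,m_1)\to(C,m)$ is a finite morphism with $m(\pi(x))=e_\pi(x)m_1(x)$ for all $x$, where $e_\pi$ is the ramification index. Coverings correspond to inclusions of lattices.

We call an orbifold structure $\mu$ on $X_0^*(N)$ {\it admissible} if it is invariant under $\Aut(\CC)$ and its value at the image of each $z\in\HH$ divides the order of the stabilizer of $z$ in $\Gamma_0^*(N)$. No further condition is imposed at the cusps. For example, the ramification indices of $X_0(N)/W_N\to X_0^*(N)$ form an admissible structure, for which this map is a covering.

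Throughout the section we use the following notations:
\begin{itemize}
\item $N=pM$ with $4\nmid N$, where $p\nmid M$ is a large prime, and $\psi(n):=[\mathrm{SL}_2(\Z):\Gamma_0(n)]$;
\item $\mu$ is admissible, $\pi:(X_0^*(N),\mu)\to(C,m)$ is a covering, and $\chi:=\chi(C,m)$;
\item $X:=X_0(N)$, $q:X\to X_0^*(N)$ is the quotient map, $f:=\pi\circ q$, and $d:=\deg f$;
\item $R\subset X$ consists of the cusps and the images of the elliptic points of $\Gamma_0^*(N)$.
\end{itemize}
Asymptotic notation refers to $p\to\infty$ and is uniform in the other data.

\begin{lema}\label{Rsmall}
We have $|R|=O(N^{4/5})$. The ratio $e_f(x)/m(f(x))$ is at most $2$, it equals $1$ outside $R$, and it is an integer unless $x$ is a cusp or an elliptic point of $\Gamma_0(N)$.
\end{lema}
\begin{proof}
There are $O(N^{3/4})$ cusps. Any other point $(E,G)$ of $R$ has an endomorphism $\alpha\notin\Z$ of some degree $n||N$, with $\alpha^2=-n$ or $n\leq3$, such that $\ker\alpha=G[n]$ and $\alpha$ preserves $G[N/n]$. By the usual bound on class numbers there are $O(n^{3/4})$ pairs $(E,\alpha)$. Each admits $O(2^{\omega(N)})$ groups $G$, where $\omega(N)$ is the number of primes dividing $N$. Summing over $n$ gives the first claim. The ratio equals $e_q(x)/\mu(q(x))$. Here $e_q(x)\leq2$, because stabilizers in $B(N)$ are cyclic. The other claims follow from admissibility.
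\end{proof}

Fix any isomorphism $\CC\cong\CC_p$, let $k$ be the residue field, and regard all curves as Berkovich curves. We recall the following from \cite{DeRa}. The reduction of $X$ consists of two copies of $\bar X:=X_0(M)_k$, which cross at the $s$ supersingular points. We have
$$s=\frac{p\,\psi(M)}{12}+O(\psi(M)),\qquad g(\bar X)\leq\psi(M)=o(s),\qquad g(X)=2g(\bar X)+s-1.$$
The two components give points $\zeta_1,\zeta_2\in X$, which are exchanged by $w_p$. The {\it residue classes}, that is, the components of $X\setminus\{\zeta_1,\zeta_2\}$, are open discs and $s$ open annuli. For $x\in\bar X$ let $A_x$ be the residue class in the direction $x$ from $\zeta_1$. It is an annulus exactly when $x$ is supersingular. Its modulus is then $1$, $2$ or $3$, and it is $1$ if $j(x)\neq0,1728$. The cusps and the elliptic points of $\Gamma_0(N)$ lie in discs, no two of them in the same disc.

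Lemma \ref{Rsmall} gives $|R|=o(s)$, and then the Riemann-Hurwitz formula for $f$ gives
\begin{equation}\label{dchi}
d\chi=2s+o(s).
\end{equation}
In particular $\chi>0$, $d=O(s)$ and $d\chi\leq\psi(N)$.

We use three general facts, the first two from \cite{CTT} and the last from \cite[Proposition 4.4]{LiLo}.
\begin{itemize}
\item[(F1)] A non-zero pluridifferential $\theta$ has a K\"ahler norm $\|\theta\|_\xi$ at each non-classical point $\xi$, which is continuous along paths. On a disc $|u|<1$ we have $\|du\|\leq1$, and on an annulus with coordinate $u$ we have $\|du/u\|\leq1$. Both norms tend to $1$ at the ends. Moreover $\|f^*\theta\|_\xi=\delta_f(\xi)\|\theta\|_{f(\xi)}$, where $\delta_f(\xi)\leq1$ is independent of $\theta$ and equals $1$ if the local degree at $\xi$ is less than $p$.
\item[(F2)] For a connected wide open domain $U$ put $\mathrm{eu}(U):=2-2g(U)-\#\{\text{ends}\}$. This is $1$ for discs, $0$ for annuli, and negative otherwise. A finite map $A\to U$ of degree $n<p$ satisfies $\mathrm{eu}(A)=n\,\mathrm{eu}(U)-\sum_{a}(e(a)-1)$.
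\item[(F3)] A finite morphism between curves of genus at least $2$ extends to the stable models. Hence all preimages of a {\it stable vertex} (a point given by a component of the stable reduction) are stable vertices. A stable vertex lies in no open disc or annulus.
\end{itemize}

\subsection{The reduction of a covering}

Since $f\circ w_p=f$, the points $\zeta_1,\zeta_2$ have the same image $\eta\in C$, and $\delta_f(\zeta_1)=\delta_f(\zeta_2)$. Let $\bar C$ be the smooth projective residue curve of $\eta$, and let $\bar f:\bar X\to\bar C$ be the map induced at $\zeta_1$. Write $\bar d$ for its degree and $e_x$ for its ramification indices. For $y\in\bar C$ let $U_y$ be the component of $C\setminus\{\eta\}$ in the direction $y$.

We call $y$ {\it marked} unless $U_y$ is a disc without cone points. At most $2g(C)$ directions lead to components which are not discs. So the number $b$ of marked points satisfies
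\begin{equation}\label{bbound}
b\leq2(\chi+2)\leq170\chi,\qquad\text{and hence}\qquad bd=O(s).
\end{equation}
We call $x\in\bar X$ {\it clean} if $A_x$ meets neither $R$ nor $f^{-1}(\eta)$. In this case $f:A_x\to U_{\bar f(x)}$ is finite.

\begin{lema}\label{separable}
All but $o(s)$ points of $\bar X$ are clean. For $p$ large, $\bar f$ is separable and $\bar d\gg d$.
\end{lema}
\begin{proof}
Suppose that $A_x\cap R=\emptyset$ and $\xi\in A_x\cap f^{-1}(\eta)$. Choose a classical point $a\in A_x$. Since $\chi>0$, for some $\nu$ there is a non-zero $\nu$-fold differential $\theta$ on $C$ with $\ord_c\theta\geq-\nu(1-1/m(c))$ at every point $c$, the inequality being strict at $f(a)$. Then $f^*\theta$ is regular on $A_x$ and vanishes at $a$. Write it as $G\,(du)^\nu$ on a disc, or as $G\,(du/u)^\nu$ on an annulus. At each end $|G|$ tends to $\delta_f(\zeta_1)\|\theta\|_\eta$. As $G$ has a zero, the maximum principle gives
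$$\delta_f(\xi)\|\theta\|_\eta=\|f^*\theta\|_\xi\leq|G(\xi)|<\delta_f(\zeta_1)\|\theta\|_\eta.$$
Thus $\delta_f(\xi)<1$, and the local degree at $\xi$ is at least $p$. Therefore at most $|R|+d/p=o(s)$ points are not clean.

We claim that if $x$ is clean and supersingular, then $y=\bar f(x)$ is marked. Otherwise $U_y$ is a disc $|t|<1$, and $f^*dt=G\,du/u$ with $G$ a unit on the annulus $A_x$. The limits of $|G|$ at the two ends are $\delta_f(\zeta_1)$ and $\delta_f(\zeta_2)$. They are equal, so the dominant term of the Laurent series of $G$ is the constant term. But this term is the residue of an exact differential, so it is zero. This proves the claim.

It follows that $s-o(s)\leq b\deg_{\rm sep}\bar f$. If $\bar f$ were inseparable, the right side would be at most $bd/p=o(s)$. So $\bar f$ is separable, and $\bar d\gg s/b\gg d$ by \eqref{bbound}.
\end{proof}

We call $x$ {\it good} if it is clean, $j(x)\neq0,1728,\infty$, and $A_x\to U_{\bar f(x)}$ has degree less than $p$. We call $y$ {\it special} in either of the following two cases.
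\begin{itemize}
\item $U_y$ is an annulus without cone points. We then put $\tilde U_y:=U_y$.
\item $U_y$ is a disc with exactly two cone points, both of order $2$. We then let $\tilde U_y$ be the annulus which is the double cover of $U_y$ branched at these points.
\end{itemize}

\begin{lema}\label{good}
All but $o(s)$ points of $\bar X$ are good. Let $x\in\bar X$ and $y=\bar f(x)$.
\begin{enumerate}
\item If $x$ is good and not supersingular, then $U_y$ is a disc with at most one cone point, and $e_x$ is the order of that point (or $1$ if there is none).
\item If $x$ is good and supersingular, then $y$ is special.
\item If $y$ is special and $A_x\cap f^{-1}(\eta)=\emptyset$, then $x$ is supersingular and $e_x=\mathrm{modulus}(\tilde U_y)/\mathrm{modulus}(A_x)$.
\end{enumerate}
In particular $e_x$ takes the same value at all the good points of a fibre of $\bar f$.
\end{lema}
\begin{proof}
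At most $3\psi(M)$ points have $j=0,1728,\infty$. A clean disc has degree $e_x$, and $\sum(e_x-1)=O(s)$ because $\bar f$ is separable. So $O(s/p)$ clean discs have degree at least $p$. Clean annuli lie over marked points, so at most $bd/p$ of them have degree at least $p$. This proves the first claim.

If $x$ is good and $n$ is the degree of $A_x\to U_y$, then (F2) reads
$$\mathrm{eu}(A_x)=n\Big(\mathrm{eu}(U_y)-\sum_{c\in U_y}\big(1-1/m(c)\big)\Big).$$
The left side is $1$ in (1) and $0$ in (2), and both statements follow.

For (3) we first show that $f:A_x\to U_y$ lifts to $\tilde U_y$. In the second special case write $t=v+c/v$, where $t$ and $v$ are coordinates on $U_y$ and $\tilde U_y$. We need $f^*(t^2-4c)$ to be a square on $A_x$. By Lemma \ref{Rsmall} its zeros have even order, with at most one exception, which can occur only if $A_x$ is a disc. Near each end it equals $f^*(t^2(1-4c/t^2))$, which is a square. So there is no exception, and since $p$ is odd the function is a square on $A_x$. Now a disc has no finite map to an annulus, and a finite map of annuli multiplies the modulus by its degree, which here is $e_x$.
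\end{proof}

\subsection{Towards the core: the area is large}

Let $\lambda$ be the Legendre parameter and $\partial=d/d\lambda$. We also denote $\partial$ by a prime. By Igusa \cite{Ig}, the polynomial $H(\lambda)=\sum_i\binom{(p-1)/2}{i}^2\lambda^i$ over $k$ has simple roots, its roots are the supersingular values of $\lambda$, and it is killed by
$$\mathcal L:=\partial^2+\frac{1-2\lambda}{\lambda(1-\lambda)}\,\partial-\frac1{4\lambda(1-\lambda)}.$$
Consider the differential
$$\vartheta:=\frac{d\lambda}{\lambda(1-\lambda)H^2}.$$
It has residue $1$ at $\lambda=0$. At a root of $H$ the equation $\mathcal LH=0$ gives $H''/H'=-(1-2\lambda)/(\lambda(1-\lambda))$, so $\vartheta$ has a double pole with residue $0$ there.

\begin{prop}\label{large}
We have $\chi\to\infty$ as $p\to\infty$, uniformly in $M$, $\mu$ and $\pi$.
\end{prop}
\begin{proof}
Suppose that there is a sequence of coverings with $p\to\infty$ and $\chi$ bounded. We pass freely to subsequences, and all estimates refer to this sequence. Then $b$ and $g(\bar C)$ are bounded, and $\bar d\asymp d\asymp s$. We may assume that one of the following holds.
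\begin{itemize}
\item[(I)] There is $y_0\in\bar C$ with $|\bar f^{-1}(y_0)|=o(s)$.
\item[(II)] Every fibre of $\bar f$ has $\gg s$ points.
\end{itemize}
Let $\Sigma$ be the set of marked points, together with $y_0$ in Case I. We may assume that each $y\in\Sigma$ has either $o(s)$ or $\gg s$ preimages. In the first case we call $y$ {\it thin} and put $n_y:=\infty$. In the second case let $n_y$ be the common index $e_x$ of its good preimages, which is bounded. For $y\notin\Sigma$ put $n_y:=1$. We may assume that $g(\bar C)$ and the list $(n_y)_{y\in\Sigma}$ are constant along the sequence. Put
$$\chi_0:=2g(\bar C)-2+\sum_{y}(1-1/n_y).$$
Each fibre has at most $\bar d/n_y+o(s)$ points. The Riemann-Hurwitz formula for $\bar f$ therefore gives $\bar d\chi_0\leq o(s)$, so that $\chi_0\leq0$.

\medskip\noindent{\bf Claim.} In Case II we have $\chi_0=0$.

Every fibre contains good points, so Lemma \ref{good} describes every $U_y$, and the orders of the cone points are bounded. Hence there is a Galois covering $C'\to(C,m)$ of bounded degree by a curve $C'$ without cone points, necessarily of genus at least $2$. Let $X'$ be a component of the normalization of $X\times_CC'$. The map $X'\to X$ is Galois of degree less than $p$, and it is branched only at cusps and elliptic points of $\Gamma_0(N)$. By (F2), the preimages of the residue classes are disjoint unions of discs and annuli. So the stable vertices of $X'$ lie over $\zeta_1,\zeta_2$. By (F3), the stable vertices of $C'$ lie over $\eta$. As $C'\to C$ is Galois, every point of $C'$ over $\eta$ is a stable vertex. Using (F3) again we obtain
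$$f^{-1}(\eta)=\{\zeta_1,\zeta_2\},\qquad\text{and hence}\qquad d=2\bar d.$$
By Lemma \ref{good}(3), all points over a special $y$ are now supersingular and have $e_x\leq n_y$. Thus $\bar d\sum_{y\ \rm special}1/n_y\leq s$. On the other hand, each special direction contributes $1$ to $\chi$, so $\chi=\chi_0+\sum_{y\ \rm special}1/n_y$. From \eqref{dchi} we get $\bar d\chi_0\geq\bar d\chi-s=o(s)$. This proves the claim.

\medskip
We now choose a Galois cover $\tilde C\to\bar C$ of bounded degree which has ramification index $n_y$ over each non-thin $y$. In Case I, the inequality $\chi_0\leq0$ shows that $\bar C=\mathbb P^1$ and that the $n_y>1$ form one of the lists $(\infty)$, $(\infty,\infty)$, $(\infty,n)$, $(\infty,2,2)$. We take $\tilde C=\mathbb P^1$ with the map $z$, $z$, $z^n$ or $z+1/z$ respectively, so that $z=\infty$ lies over a thin point. In Case II the orbifold is Euclidean, and we take for $\tilde C$ its usual cyclic cover of genus one.

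Let $Y$ be the curve whose function field $K$ is a compositum of $k(\bar X)$, $k(\tilde C)$ and $k(\lambda)$, and write $z:Y\to\tilde C$ for the projection. Let $\Omega\subset Y$ be the set of points whose image in $\bar X$ is not good or lies over a thin point. The map $Y\to\bar X$ has bounded degree. By Abhyankar's lemma, this map, $z$ and $\lambda$ are unramified outside $\Omega$. Therefore
\begin{equation}\label{small}
|\Omega|,\ g(Y),\ \deg\lambda=o(s),\qquad\deg z\asymp s.
\end{equation}
Let $z_1,\ldots,z_r\in\tilde C$ be the points over the special points which are not thin. Their number is bounded, and we may assume it constant. By Lemma \ref{good},
\begin{equation}\label{fibres}
\text{for }P\notin\Omega:\qquad H(\lambda(P))=0\iff z(P)\in\{z_1,\ldots,z_r\}.
\end{equation}
In particular $r\geq1$.

\medskip\noindent{\bf Case I.} Call an element of $K$ {\it small} if its degree is $o(s)$. By \eqref{small}, the differential $d\lambda$ has $o(s)$ zeros, counted with multiplicity. So small functions are stable under $\partial$ as well as under the field operations. For the same reason $G'/G$ is small whenever the divisor of $G$ is supported on $\Omega$.

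By \eqref{fibres}, the divisor of $u:=\prod_i(z-z_i)/H$ is supported on $\Omega$, and so is that of $z'$. Hence $\alpha:=u'/u$ and $\beta:=z''/z'$ are small, and the operator
$$\mathcal M:=u^{-1}(z')^{r+1}\Big(\frac d{dz}\Big)^{r+1}u=(\partial+\alpha-r\beta)\cdots(\partial+\alpha-\beta)(\partial+\alpha)$$
has small coefficients. It kills $z^i/u$ for $0\leq i\leq r$, and therefore it kills $H$. Divide on the right by $\mathcal L$:
$$\mathcal M=\mathcal Q\mathcal L+c_1\partial+c_0,\qquad c_0,c_1\text{ small}.$$
Then $c_1H'+c_0H=0$. The function $H'/H$ has $\gg s$ poles, so it is not small. Hence $c_1=c_0=0$.

The field of constants of $\partial$ is $K^p$, and the $r+1$ functions $z^i/u$ are linearly independent over it. The kernel of $\mathcal Q$ has dimension at most $r-1$. So $\mathcal L$ has a solution $H_2\in K$ independent of $H$. The Wronskian of $H$ and $H_2$ is $c/(\lambda(1-\lambda))$ with $0\neq c\in K^p$, which gives $\vartheta=d(H_2/(cH))$. Thus the Cartier operator kills $\vartheta$ in $K$. As $K/k(\lambda)$ is separable, it also kills $\vartheta$ in $k(\lambda)$. This is impossible, because $\vartheta$ has residue $1$ at $\lambda=0$.

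\medskip\noindent{\bf Case II.} Let $\omega_0$ be a non-zero regular differential on $\tilde C$, and put
$$\omega:=z^*\omega_0,\qquad G:=\vartheta/\omega,\qquad\Phi:=\frac{dG}{G\,\omega}\in K.$$
At each $z_i$ choose a local parameter $v$ with $\omega_0=(1+O(v^2))dv$. If $P\notin\Omega$ lies over $z_i$, then $G=cv^{-2}(1+O(v^2))$ at $P$ with $c\neq0$, since $\vartheta$ has no residue there. Hence
\begin{equation}\label{expansion}
\Phi=-2/v+O(v)\quad\text{at }P.
\end{equation}
At the other points outside $\Omega$ the function $\Phi$ is regular. At $P\in\Omega$ its pole has order at most $1+\ord_P\omega$.

Suppose that $\Phi\notin k(\tilde C)$. Put $n=\deg z$, and let $\Phi_1,\ldots,\Phi_n$ be the images of $\Phi$ under the embeddings of $K$ in a Galois closure over $k(\tilde C)$. The product
$$\Delta:=\prod_{(a,a'):\ \Phi_a\neq\Phi_{a'}}(\Phi_a-\Phi_{a'})\in k(\tilde C)^\times$$
has at least $n^2/2$ factors. For each $Q\in\tilde C$ extend $\ord_Q$ to the Galois closure. The $a$-th embedding then gives a point $P_a$ over $Q$, and each such point $P$ occurs $e_z(P)$ times. Put $\rho_a:=(1+\ord_{P_a}\omega)/e_z(P_a)\geq1$ if $P_a\in\Omega$, and $\rho_a:=0$ otherwise. By \eqref{small},
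$$\sum_Q\sum_a\rho_a\leq|\Omega|+2g(Y)=o(s).$$
Each factor of $\Delta$ has order at least $-\rho_a-\rho_{a'}$ at $Q$, since the poles in \eqref{expansion} cancel. Moreover, by \eqref{expansion} it has order at least $1$ if $Q=z_1$ and $P_a,P_{a'}\notin\Omega$. Therefore
$$0=\sum_Q\ord_Q\Delta\geq n^2/2-o(ns),$$
which contradicts $n\asymp s$.

Hence $\Phi\in k(\tilde C)$. Every fibre of $z$ has a point outside $\Omega$. So the poles of $\Phi\omega_0$ are exactly $z_1,\ldots,z_r$, each with residue $-2$. The residue theorem gives $p|2r$, which is impossible for large $p$. This completes the proof.
\end{proof}

Recall that the gonality of $X_0(n)$ is at least $7\psi(n)/800$ (cf.\ \cite{Ab}).

\begin{cor}\label{badred}
For $p$ large, the Jacobian of $C$ has bad reduction over $\CC_p$, for every isomorphism $\CC\cong\CC_p$.
\end{cor}
\begin{proof}
The gonality of $X$ is at most $d(g(C)+1)$, so $g(C)+1\gg\chi$ by \eqref{dchi}. By Lemma \ref{separable} we have $g(\bar C)\leq1+g(\bar X)/\bar d=1+O(\chi/p)$. Thus $g(\bar C)<g(C)$ by Proposition \ref{large}. Every point of $C$ other than $\eta$ has genus zero, because its preimages do. So the dual graph of the stable reduction of $C$ has a cycle, and the result follows.
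\end{proof}

\section{Exact hidden symmetries of $X_0(N)/W_N$}\label{sec3}

We proceed in three steps. We first show that correspondences of small degree defined over $\Q$ are Hecke correspondences. Together with \S\ref{sec2}, this determines the commensurator. We then compute the normalizer which appears in the answer.

\subsection{Correspondences of small degree}

The first half of the next proof is the argument used for automorphisms in \cite{KeMo} and \cite{DLM22}. The second half is a form of the principle that curves stable under Hecke operators are modular (cf.\ \cite{Ed}).

\begin{lema}\label{hecke}
Let $4\nmid N$. Let $Z\subset X_0(N)\times X_0(N)$ be a curve defined over $\Q$, possibly reducible, which is finite over both factors. If its degree over the first factor is at most $10^{-4}\psi(N)$, then every component of $Z$ is a Hecke correspondence.
\end{lema}
\begin{proof}
Let $N_1$ be the odd part of $N$. It suffices to treat the image $Z_1$ of $Z$ in $X_0(N_1)^2$, whose degree $\delta$ is at most $3\cdot10^{-4}\psi(N)$. Let $T$ be the Hecke operator at $2$. On the Jacobian modulo $2$ it is the sum of Frobenius and Verschiebung, so it commutes with every endomorphism defined over $\Q$. Thus, for any points $x,x'$, the divisor $(Z_1T-TZ_1)(x-x')$ is principal. Its positive part has degree at most $6\delta<7\psi(N_1)/800$, so it is zero. Since neither $Z_1T$ nor $TZ_1$ has a constant component, we obtain $Z_1T=TZ_1$ as correspondences.

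The group $G$ generated by $\Gamma_0(N_1)$ and $z\mapsto2z$ contains a lattice and is not discrete, so it is dense in $\mathrm{PSL}_2(\R)$. For $z$ outside a countable $G$-stable subset of $\HH$, the branches of $Z_1$ lift to holomorphic germs $\phi:(\HH,z)\to\HH$. Let $V(z)$ be the finite set of hyperbolic norms of their derivatives at $z$. This set is unchanged by $\Gamma_0(N_1)$. If $\gamma z=2z$ or $\gamma z=z/2$, and $\phi$ is a germ at $\gamma z$, then $Z_1T=TZ_1$ gives $\phi\gamma=\gamma_1\phi_1$, with $\phi_1$ a germ at $z$ and $\gamma_1$ an isometry. Hence $V$ is constant on $G$-orbits.

So the hyperbolic norm of $\phi'$ takes finitely many values on a dense subset of a disc, and it is constant. Comparing curvatures shows that it is $1$. Thus $\phi\in\mathrm{PSL}_2(\R)$. As its graph maps to an algebraic curve, $\phi$ commensurates $\Gamma_0(N_1)$, that is, $\phi\in\mathrm{PGL}_2^+(\Q)$.
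\end{proof}

\subsection{Exact commensurator}

\begin{prop}\label{core}
There is an absolute constant $p_0$ with the following property. Suppose that $4\nmid N$, that $p||N$ for a prime $p\geq p_0$, and that $\mu$ is admissible. Then the lattice $\Lambda_\mu$ of $(X_0^*(N),\mu)$ is not arithmetic. If $(C,m)$ is its core, then all components of $X_0(N)\times_CX_0(N)$ are Hecke correspondences.
\end{prop}
\begin{proof}
Let $\Lambda^c$ be the intersection of the maximal lattices containing $\Lambda_\mu$, and let $\pi:(X_0^*(N),\mu)\to(C,m)$ be the associated covering. We use the notations of \S\ref{sec2}. The group $\Aut(\CC)$ permutes the coverings with source $(X_0^*(N),\mu)$ and respects their partial order. So it fixes $\pi$, which is therefore defined over $\Q$. By Proposition \ref{large} we have $d\leq\psi(N)/\chi\leq10^{-4}\psi(N)$ for large $p$, and Lemma \ref{hecke} applies to $X\times_CX$. If $\Lambda_\mu$ is not arithmetic, then $\Lambda^c$ is its commensurator and we are done.

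Suppose that $\Lambda_\mu$ is arithmetic. Let $\BB$ be its quaternion algebra, over a totally real field $F$ of degree $n$ and discriminant $d_F$. We will find a Hecke correspondence for $\BB$ to which Lemma \ref{hecke} applies.

By \cite{Bo}, each maximal lattice containing $\Lambda_\mu$ is the normalizer in $\BB_+^\times/F^\times$ of an Eichler order of square-free level. Finitely many of them have intersection $\Lambda^c$. Let $\OO$ be the intersection of their orders. The elements of norm one whose image lies in $\Lambda^c$ form the group $\OO^1$. Let $S$ be the set of primes $\fq$ of $F$ with $\OO_\fq\not\cong M_2(\OO_{F,\fq})$. At such a prime either $\BB$ is ramified, or $\OO_\fq$ lies in an Eichler order of level $\fq$. So the volume formula (loc.\ cit.) gives
$$\chi(\OO^1\backslash\HH)\geq\frac{4\,d_F^{3/2}\zeta_F(2)}{(4\pi^2)^n}\prod_{\fq\in S}(\mathrm N\fq-1).$$
The reduced norm embeds $\Lambda^c/\OO^1$ in the group of square classes of $F^\times$ with even valuation outside $S$. This group has order at most $2^{n+|S|}h_F$, and Minkowski's bound gives $h_F\leq d_F\zeta_F(2)$. We have $(\mathrm N\fq-1)/2\geq\sqrt{\mathrm N\fq}$ except for at most $3n$ primes, of norm at most $5$. Hence, with an absolute constant $c>0$,
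\begin{equation}\label{volume}
\chi\geq c^n\Big(d_F\prod_{\fq\in S}\mathrm N\fq\Big)^{1/2}.
\end{equation}

If $\fq\notin S$, then $C$ is dominated by a Shimura curve with good reduction at $\fq$ (cf.\ \cite{Mor}, \cite{Ca}). So by Corollary \ref{badred} all primes above $p$ lie in $S$. Let $\ell$ be the least rational prime lying below some $\frl\notin S$, and let $Q$ be the product of the primes less than $\ell$ and different from $p$. If all the primes above a rational prime lie in $S$, then its $n$-th power divides $d_F\prod_S\mathrm N\fq$. Therefore \eqref{volume} gives $\chi\geq(c\sqrt{pQ})^n$. Since $\ell^{12}=O(pQ)$ by Chebyshev's estimate, for large $p$ we obtain
\begin{equation}\label{smallprime}
n\,\mathrm N\frl\,(\mathrm N\frl+1)\leq(4\ell^2)^n\leq10^{-4}\chi.
\end{equation}

Consider the elements of norm one in $\BB$ which lie in $\OO_\fq$ for all $\fq\neq\frl$ and which move the vertex $\OO_\frl$ of the Bruhat-Tits tree a distance $2$. They induce a symmetric correspondence $T$ on $C$, of degree at most $\mathrm N\frl(\mathrm N\frl+1)$. By strong approximation $\OO^1$ is dense in each $\OO_\fq^1$, so $T$ depends only on $\Lambda^c$ and $\frl$.

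\medskip\noindent{\bf Claim.} $T$ is fixed by every $\sigma\in\Aut(\CC/F)$.

The orbifold $(C,m)$ is a component of a Shimura curve for $\BB$, and $T$ is the restriction of the Hecke correspondence of $\psmat{\varpi}{0}{0}{\varpi^{-1}}$, where $\varpi$ is a uniformizer at $\frl$. The tower of Shimura curves and its Hecke correspondences have canonical models over $F$ (cf.\ \cite{Sh}, \cite{Ca}). So the conjugate of $(C,m,T)$ by $\sigma$ is isomorphic to another component $(C_1,m_1)$, with the correspondence $T_1$ built in the same way from its lattice and $\frl$. As $(C,m)$ is defined over $\Q$, we get an isomorphism $(C,m)\to(C_1,m_1)$ which carries $T^\sigma$ to $T_1$. It lifts to an element of the commensurator $\BB_+^\times/F^\times$ conjugating one lattice to the other. Hence it also carries $T$ to $T_1$, and the claim follows.

\medskip
Thus $T$ has at most $n$ conjugates. The preimage of their union in $X\times X$ is defined over $\Q$, and by \eqref{smallprime} its degree is at most $10^{-4}d\chi\leq10^{-4}\psi(N)$. By Lemma \ref{hecke} it sends cusps to cusps. So $T$ preserves the image in $C$ of the set of cusps. The preimage of this finite set under $\HH\to\Lambda^c\backslash\HH$ is closed, discrete and non-empty. Its stabilizer is therefore a lattice, which contains $\Lambda^c$ with finite index and contains all the elements defining $T$. By strong approximation one of these elements is close to $\psmat{\varpi}{0}{0}{\varpi^{-1}}$ at $\frl$, so no positive power of it fixes the vertex $\OO_\frl$. This is a contradiction.
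\end{proof}

The next theorem applies to $\Gamma=\langle\Gamma_0(N),W_N\rangle$ and to $\Gamma=\Gamma_1(N)$.

\begin{thm}\label{main}
Suppose that $4\nmid N$ and that $p||N$ for a prime $p\geq p_0$. Let $\Gamma$ be a normal subgroup of finite index of $\Gamma_0^*(N)$ such that $X(\Gamma)\to X_0^*(N)$ is defined over $\Q$. Then $X(\Gamma)$ is not arithmetic, and its hidden symmetries are exactly the $T_\gamma$ with $\gamma\in\NN(\Gamma^\circ)$. The curve underlying its core is $X(\NN(\Gamma^\circ))$.
\end{thm}
\begin{proof}
The ramification indices of the Galois map $X(\Gamma)\to X_0^*(N)$ form an admissible structure $\mu$, and $X(\Gamma)\to(X_0^*(N),\mu)$ is a covering. By Proposition \ref{core}, $X(\Gamma)$ is not arithmetic. Its hidden symmetries are then the components of $X(\Gamma)\times_CX(\Gamma)$. Their branches on $\HH$ are those of $X_0(N)\times_CX_0(N)$, so they are Hecke correspondences.

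The normalization of $T_\gamma$ is $X(\Gamma\cap\gamma^{-1}\Gamma\gamma)$. It is unramified over the first factor if and only if every elliptic or parabolic element of $\Gamma$ lies in $\gamma^{-1}\Gamma\gamma$, that is, $\gamma\Gamma^\circ\gamma^{-1}\subseteq\Gamma^\circ$. The second factor gives the opposite inclusion. Finally $\NN(\Gamma^\circ)$ is discrete, being the normalizer of a non-elementary Fuchsian group. So it contains $\Gamma$ with finite index and lies in $\mathrm{PGL}_2^+(\Q)$. The result follows.
\end{proof}

\subsection{Exact normalizer of $\Gamma^\circ$}

Write $N=h^2N_0$ with $N_0$ square-free, and put $G_h:=\Gamma_0(N/h|h)+$. This is a maximal Fuchsian group, because $\Gamma_0^*(N_0)$ is (cf.\ \cite{He}). We use the description of these groups in Conway's Big Picture \cite{Con}. For each prime $\ell$, the group $\Gamma_0(N)$ fixes a standard segment $\sigma_\ell$ of length $v_\ell(N)$ in the tree of $\mathrm{PGL}_2(\Q_\ell)$. Inside $\mathrm{PGL}_2^+(\Q)$, the group $\Gamma_0^*(N)$ is the stabilizer of all the $\sigma_\ell$, and $G_h$ is the stabilizer of their midpoints.

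An integral Atkin-Lehner matrix of determinant $n$ has trace divisible by $n$, so it can be parabolic only if $n=1$ or $4$. Thus for $4\nmid N$ every parabolic element of $\Gamma_0^*(N)$ lies in $\Gamma_0(N)$.

\begin{lema}\label{width}
For every $N$, the stabilizer of any cusp in $\Gamma_0(N)$ has index $h$ in its stabilizer in $G_h$.
\end{lema}
\begin{proof}
Conjugate $G_h$ to $\Gamma_0^*(N_0)$. Then $\Gamma_0(N)$ becomes the group of $\psmat abcd\in\mathrm{SL}_2(\Z)$ with $h|b$ and $hN_0|c$. For coprime $x,y$, the stabilizer of $x/y$ in $\Gamma_0^*(N_0)$ is generated by $1+w\psmat{-xy}{x^2}{-y^2}{xy}$, where $w=N_0/(N_0,y)$. The integers $wx^2$ and $wy^2/N_0$ are coprime. So the $i$-th power of this generator lies in the subgroup if and only if $h|i$.
\end{proof}

\begin{thm}\label{explicit}
Let $4\nmid N$ and $\Gamma=\langle\Gamma_0(N),W_N\rangle$. Then $\Gamma_0^*(N)\leq\NN(\Gamma^\circ)\leq G_h$. Moreover:
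\begin{enumerate}
\item If $\Gamma$ has no elliptic elements, then $\NN(\Gamma^\circ)=G_h$.
\item If $\Gamma$ has an elliptic element and $9,25\nmid N$, then $\NN(\Gamma^\circ)=\Gamma_0^*(N)$.
\end{enumerate}
\end{thm}
\begin{proof}
The first inclusion holds because $\Gamma_0^*(N)$ normalizes $\Gamma$. Let $\Pi$ be the group generated by the parabolic elements of $\Gamma$, which are those of $\Gamma_0(N)$. By Lemma \ref{width} it is normal in $G_h$. As $\NN(\Pi)$ is discrete and $G_h$ is maximal, we get $\NN(\Gamma^\circ)\leq\NN(\Pi)=G_h$. In case (1) we have $\Gamma^\circ=\Pi$, so equality holds.

For (2), let $\gamma\in\NN(\Gamma^\circ)$. Fix a prime $\ell$ and write $\sigma=\sigma_\ell$. The segments $\sigma$ and $\gamma\sigma$ have the same midpoint and the same length, and $\Gamma^\circ$ preserves both. We must show that they are equal. This is clear if $\ell\nmid h$, so assume that $\ell|h$. Then $\ell\geq7$.

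The pointwise stabilizer of $\sigma$ consists of the classes of $\psmat abcd\in\mathrm{GL}_2(\Z_\ell)$ with $c\in N\Z_\ell$. It has the character $\varepsilon=a/d\bmod\ell$, which is inverted under conjugation by any element reversing $\sigma$. An element with $\varepsilon\neq1$ has distinct eigenvalues modulo $\ell$, so its fixed set in the tree is a line. Hence it suffices to find $\delta$ with $\varepsilon(\delta)\neq1$ which fixes both segments pointwise.

If $\Gamma^\circ$ fixes $\sigma$ pointwise, then it also fixes $\gamma\sigma$ pointwise. We take for $\delta$ an elliptic element. Its order is $2,3,4$ or $6$, so $\varepsilon(\delta)\neq1$. Otherwise some $w\in\Gamma^\circ$ reverses $\sigma$. Choose $g\in\Gamma_0(N)$ whose upper left entry $a$ is a primitive root modulo $\ell$, and put $\delta:=(gwg^{-1}w^{-1})^2$. This is a square in $\Gamma^\circ$, so it fixes both segments pointwise, and $\varepsilon(\delta)=a^8\neq1$.
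\end{proof}

\begin{remark}
The condition $25\nmid N$ cannot be removed from (2). Let $N=25p$ with $p\equiv1\pmod4$ and $p>5$, and let $W_N=\langle w_{25}\rangle$. Then $\Gamma$ has elliptic elements, and the automorphisms of order $3$ found in \cite{BaDa} come from elements of $\NN(\Gamma)\leq\NN(\Gamma^\circ)$ outside $\Gamma_0^*(N)$.
\end{remark}

\section{On the cores and the common unramified covers}

If $N$ is square-free and has a prime factor $p\geq p_0$, then $(X_0^*(N),\mu)$ is its own core for every admissible $\mu$. Indeed, by Proposition \ref{core} the curve underlying the core is $X(\Gamma')$ for a Fuchsian group $\Gamma'\geq\Gamma_0^*(N)$, and $\Gamma_0^*(N)$ is maximal. We give two consequences.

\begin{thm}\label{torsionfree}
For all but finitely many $N$ such that $\Gamma_0(N)$ has no elliptic elements, $X_0(N)$ is not arithmetic and its hidden symmetries are exactly the $T_\gamma$ with $\gamma\in G_h$.
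\end{thm}
\begin{proof}
Let $O_h$ be the orbifold obtained from $\Gamma_0^*(N_0)\backslash\HH$ by adding its unique cusp as a point of order $h$. Its structure is admissible, and by Lemma \ref{width} the map $z\mapsto hz$ induces a covering $X_0(N)\to O_h$. It suffices to show that $O_h$ is non-arithmetic and is its own core. This holds if $N_0$ has a prime factor $p\geq p_0$.

There remain finitely many $N_0$. Fix one of them and let $h$ be large. The areas of the $O_h$ are bounded and distinct, so by Borel's finiteness theorem \cite[Theorem 8.2]{Bo} only finitely many $O_h$ are arithmetic. For the others, the map to the core has bounded degree, at most $42\chi(O_h)$. The cusp maps to a point of order at least $h$. Any other preimage of that point has order at most $6$, so it would have ramification index at least $h/6$, which is impossible for large $h$. Removing the cusp and its image therefore leaves a covering of orbifolds with source $\Gamma_0^*(N_0)\backslash\HH$. By maximality it has degree one.
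\end{proof}

\begin{thm}\label{classification}
Let $N,N'$ be square-free and sufficiently large, and let $W_N\leq B(N)$ and $W'_{N'}\leq B(N')$.
\begin{enumerate}
\item The hidden symmetries of $X_0(N)/W_N$ are the graphs of the elements of $B(N)/W_N$.
\item The curves $X_0(N)/W_N$ and $X_0(N')/W'_{N'}$ have a common finite unramified cover if and only if $N=N'$ and the two groups contain the same involutions with fixed points on $X_0(N)$.
\end{enumerate}
\end{thm}
\begin{proof}
A large square-free integer has a prime factor $p\geq p_0$. So the core of $X_0(N)/W_N$ is $(X_0^*(N),\mu)$, where $\mu$ records the ramification of $X_0(N)/W_N\to X_0^*(N)$. This gives (1). The value of $\mu$ is $2$ at the images of the fixed points of the involutions outside $W_N$, and it is $1$ elsewhere. No point is fixed by two different involutions, and $B(N)$ is abelian. Hence $\mu$ determines, and is determined by, the set of involutions with fixed points which lie in $W_N$.

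It remains to show that if $\iota:(X_0^*(N),\mu)\to(X_0^*(N'),\mu')$ is an isomorphism of cores, then $N=N'$ and $\iota$ is the identity. A core has no non-trivial automorphisms, so $\iota$ is unique, and hence it is defined over $\Q$. Let $L=\mathrm{lcm}(N,N')$. The preimage of the graph of $\iota$ in $X_0(L)\times X_0(L)$ has degree $2^{\omega(N')}\psi(L)/\psi(N')\leq10^{-4}\psi(L)$ over the first factor. By Lemma \ref{hecke}, $\iota$ is induced by some $\gamma\in\mathrm{PGL}_2^+(\Q)$, which conjugates $\Gamma_0^*(N)$ to $\Gamma_0^*(N')$. The primes dividing $N$ are those at which some element of $\Gamma_0^*(N)$ has determinant of odd valuation. Therefore $N=N'$, and $\gamma\in\Gamma_0^*(N)$ by maximality. The result follows.
\end{proof}

\begin{remark}\label{examples}
There are exceptions at small level. If $\Gamma_0(h^2)$ has no elliptic elements, then by Lemma \ref{width} the curve $X_0(h^2)$ covers the triangle orbifold $(2,3,h)$. By Takeuchi's list \cite{Ta}, this orbifold is arithmetic for $h=8,11,30$, among other values. So $X_0(64)$, $X_0(121)$ and $X_0(900)$ are arithmetic. Each has infinitely many hidden symmetries, and only finitely many of these are modular.
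\end{remark}

\end{document}
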